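\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrems}[theorem]{Notation and Remarks}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\SO}{{\mathit{SO}}}
\newcommand{\Spin}{{\mathit{Spin}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{^{-1}}

\begin{document}

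\title{Isospectral orbifolds with prescribed isotropy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which maximal isotropy groups can occur together in strongly
isospectral orbifolds. Let $n\ge2$, and let $\F_1,\ldots,\F_r$ each consist of
finitely many conjugacy classes of finite subgroups of $O(n)$ and be closed
under taking subgroups. We prove that the $\F_i$ are the collections of isotropy
groups of mutually strongly isospectral compact connected $n$-orbifolds if and
only if they all cover the same subset of~$O(n)$. The orbifolds can then be chosen
to be hyperbolic and Sunada isospectral. Abstract finite groups are the largest
isotropy groups of strongly isospectral orbifolds if and only if they have the same
set of element orders, and here the orbifolds can be chosen to be flat.
We also answer three questions of Rossetti, Schueth, and Weilandt on flat and
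spherical orbifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
The subject of this article is the information which the spectra of a Riemannian
orbifold contain about its isotropy groups. An $n$-dimensional Riemannian orbifold is
locally the quotient of an $n$-dimensional Riemannian manifold by a finite group of
isometries; see~\cite{Th}. Our orbifolds are always compact and connected,
and the local groups act effectively.

The isotropy group of a point of an orbifold~$\O$ acts faithfully on the tangent
space of a chart. We therefore regard it as a finite subgroup of $O(n)$, defined up to
conjugation; in this form it determines the singularity up to diffeomorphism.
We call $g\in O(n)$ an \emph{isotropy element} of~$\O$ if it is conjugate
to an element of some isotropy group. The largest order of an isotropy group
is denoted by $m(\O)$.

Two orbifolds are isospectral if their Laplace operators on functions have the
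same eigenvalues, counted with multiplicity. They are \emph{strongly isospectral} if
the same holds for the connection Laplacian on every bundle associated with a
representation of~$O(n)$. Orbifolds obtained by Sunada's method have this
property, and are in fact isospectral for all natural self-adjoint elliptic
operators. Our results are therefore unchanged if strong isospectrality is
defined by means of this larger class of operators, as is often done.

Which singularities can isospectral orbifolds have? Several restrictions are
known. Under a lower Ricci curvature bound, the spectrum leaves only finitely many
possibilities for the isotropy groups~\cite{St}. It detects isotropy elements of
determinant~$-1$~\cite{RS}, and together with the spectrum on $1$-forms it detects
singular sets of codimension at most three~\cite{GG}. Among orientable hyperbolic
$2$-orbifolds it determines all cone points~\cite{DS}.
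In the opposite direction, N.~Shams, E.~Stanhope, and D.~Webb~\cite{SSW} found
Sunada isospectral orbifolds whose maximal isotropy groups are nonisomorphic groups
of the same order. J.P.~Rossetti, D.~Schueth, and M.~Weilandt~\cite{RSW} showed that
the orders can differ too, and P.~Doyle and Rossetti~\cite{DR} gave Sunada isospectral
hyperbolic $2$-orbifolds in which cone points are traded for corners.
These constructions start from particular finite groups, and the isotropy
groups are read off afterwards. They leave open which groups can be
prescribed in advance.

For strong isospectrality we answer this question completely. A heat
kernel argument shows that strongly isospectral orbifolds have the same isotropy
elements. Our main result, Theorem~\ref{thm:main}, says that this is the
\emph{only} restriction on their maximal isotropy groups: In each dimension $n\ge2$,
any finitely many finite collections of finite subgroups of $O(n)$ which contain the
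same elements up to conjugation are realized, together with their subgroups, by
mutually Sunada isospectral hyperbolic $n$-orbifolds. Thus one can hear the
individual isotropy elements, but nothing about the way in which they assemble
into groups. For instance, every singularity $G\backslash\R^n$ occurs in a
hyperbolic orbifold which is strongly isospectral to one whose isotropy groups are
all cyclic.

The necessity of our condition does use more than the Laplace operator on
functions. In particular, we do not address the question whether a singular orbifold
and a manifold can be isospectral on functions.

The remaining sections have the following content.

Section~\ref{sec:strong} contains the necessary condition
(Theorem~\ref{thm:nec}). It implies that the spectra bound $m(\O)$ up to the power
$\lfloor n/2\rfloor$ (Corollary~\ref{cor:jordan}); this exponent turns out to be
optimal.

In Section~\ref{sec:sunada} we construct almost conjugate subgroups of wreath
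products with prescribed isotropy (Theorem~\ref{thm:wreath}). It is known that relations
between permutation representations produce isospectral covers which may be
disconnected; see O.~Parzanchevski~\cite{Pa}. The point here is to obtain
connected orbifolds while keeping exact control of the isotropy groups.

In Section~\ref{sec:hyp} we realize these wreath products as isometry groups of
hyperbolic manifolds and prove the main theorem. We also show that every compact
hyperbolic orbifold of dimension two or three has isospectral covers realizing all
admissible choices from among its own isotropy groups and their subgroups
(Theorem~\ref{thm:covers}).

In Section~\ref{sec:flat} we treat abstract groups (Corollary~\ref{cor:abstract}) and
settle three questions raised in~\cite{RSW}. Flat orbifolds which are isospectral on
$k$-forms for all~$k$ can have different maximal isotropy orders
(Remark~\ref{rem:flatq}); they need not be Sunada isospectral
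(Example~\ref{ex:hodge}); and Sunada isospectral spherical orbifolds can have
different maximal isotropy orders (Example~\ref{ex:sphere}).

\section{Strongly isospectral orbifolds}
\label{sec:strong}

\noindent
Let $P$ be the bundle of orthonormal frames of an $n$-dimensional orbifold~$\O$.
Since the local groups act freely on frames, $P$ is a compact manifold, possibly with
two components. The group $O(n)$ acts on $P$ from the right, and the stabilizer of a
frame is the isotropy group of its base point, written in that frame. For a finite
dimensional unitary representation $(\tau,V_\tau)$ of $O(n)$, the sections of the
associated bundle $E_\tau$ are the maps $s:P\to V_\tau$ with $s(ug)=\tau(g)\inv s(u)$.
The Levi-Civita connection defines the operator $\Delta_\tau=\nabla^*\nabla$ on these
sections.

\begin{definition}
\label{def:strong}\
(i) Two $n$-dimensional orbifolds are \emph{strongly isospectral} if their operators
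$\Delta_\tau$ are isospectral for every~$\tau$.

(ii) Finite subgroups $\Gamma_1,\ldots,\Gamma_r$ of a group $W$ are
\emph{almost conjugate} if there are bijections between them which preserve
conjugacy classes in~$W$. If $W$ acts by isometries on a compact connected manifold~$M$,
then the orbifolds $\Gamma_i\backslash M$ are called \emph{Sunada isospectral}.
\end{definition}

\begin{theorem}[\cite{Su}, \cite{Be}, \cite{DG}]
\label{thm:sunada}\
Sunada isospectral orbifolds are strongly isospectral, and are isospectral on
$k$-forms for all~$k$.
\end{theorem}

Indeed, $W$ acts on each eigenspace of a natural operator on~$M$, and the dimension of
the $\Gamma_i$-invariant subspace is the average over $\Gamma_i$ of the character of this
action. For finite~$W$, almost conjugacy means that the permutation
characters of $W$ on the sets $W/\Gamma_i$ coincide. Hence it is preserved under taking
preimages by an epimorphism of finite groups.

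\begin{definition}
\label{def:family}\
A \emph{family} in a group $G$ is a nonempty set of finite subgroups of~$G$ which is
closed under conjugation and under taking subgroups, and which consists of finitely
many conjugacy classes. For an $n$-dimensional orbifold~$\O$, we let $\F(\O)$ be the
family in $O(n)$ consisting of all subgroups of isotropy groups of~$\O$.
\end{definition}

Knowing $\F(\O)$ is the same as knowing those isotropy groups of $\O$ which are
maximal under inclusion. The union of the members of $\F(\O)$ is the set of isotropy
elements. Note that two families have the same union if and only if they have the
same cyclic members.

The next theorem is the easy half of our classification. Its proof uses equivariant
heat traces as in~\cite{Do}; for the use of the frame bundle in the spectral
theory of orbifolds compare~\cite{SU}.

\begin{theorem}
\label{thm:nec}\
Strongly isospectral orbifolds have the same isotropy elements.
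\end{theorem}

\begin{proof}
Fix a biinvariant metric on $O(n)$. Give $P$ the metric for which the horizontal
spaces are orthogonal to the fibers and isometric to the tangent spaces of~$\O$, and for
which the fibers carry the fixed metric. Then $O(n)$ acts by isometries, and the Laplacian
of~$P$ is the sum of the horizontal Laplacian and the Casimir operator.
By the Peter--Weyl theorem, $L^2(P)$ is the sum of the spaces
$V_\tau^*\otimes L^2(E_\tau)$ with $\tau$ irreducible. On such a summand the Laplacian
acts as $c_\tau+\Delta_\tau$, where the constant $c_\tau$ depends only on~$\tau$.
If $h_t$ is the heat kernel of~$P$, then for $g\in O(n)$ we get
$$
\Theta(t,g):=\int_P h_t(u,ug)\,du
=\sum_\tau \tr\tau(g)\;e^{-tc_\tau}\tr\bigl(e^{-t\Delta_\tau}\bigr).
$$
Hence strongly isospectral orbifolds have the same function~$\Theta$.

If $g$ is not an isotropy element, then it has no fixed point in~$P$. So $d(u,ug)$
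is bounded below, and $\Theta(t,g)\to0$ as $t\to0$. If $g$ is an isotropy element, then
it fixes some $u_0\in P$, and $d(u,ug)\le\sqrt t$ on the ball of radius $\sqrt t/2$
around~$u_0$. For small $t$ we have $h_t(u,u')\ge ct^{-\dim P/2}$ whenever
$d(u,u')\le\sqrt t$, with $c>0$. Integrating over this ball shows that $\Theta(t,g)$
stays bounded away from zero as $t\to0$.
\end{proof}

\begin{corollary}
\label{cor:jordan}\
There is a constant $C_n$ such that any two strongly isospectral $n$-orbifolds satisfy
$m(\O_1)\le C_n\,m(\O_2)^{\lfloor n/2\rfloor}$.
\end{corollary}

\begin{proof}
By Jordan's theorem, each isotropy group of $\O_1$ has an abelian subgroup $A$ of index
bounded in terms of~$n$. The exponent $e$ of~$A$ is the order of one of its elements, so
$e\le m(\O_2)$ by Theorem~\ref{thm:nec}. Since $A$ is conjugate to a subgroup of
$\SO(2)^a\times O(1)^b$ with $2a+b=n$, its order is at most $2^ne^{\lfloor n/2\rfloor}$.
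\end{proof}

\section{Sunada isospectral orbifolds with prescribed isotropy}
\label{sec:sunada}

\noindent
We begin by recalling two results from group theory. If $Q$ is a finite group and
$S$ is a finite $Q$-set, then the \emph{mark} of a subgroup $H$ on~$S$ is the number
$\#S^H$ of its fixed points.

\begin{theorem}[Burnside; see {\cite[Chapter 1]{tD}}]
\label{thm:burnside}\
Two finite $Q$-sets are isomorphic if and only if every subgroup has the same mark on
both. Each conjugation invariant integer valued function on the set of subgroups
of~$Q$ has a positive multiple of the form $H\mapsto\#(S')^H-\#S^H$ with finite
$Q$-sets $S$, $S'$.
\end{theorem}

\begin{theorem}[\cite{HR}; see also {\cite[Corollary 7.1.3]{Ri}}]
\label{thm:hr}\
Every finite subgroup of a free profinite product of finitely many profinite groups is
conjugate to a subgroup of one of the factors.
\end{theorem}

\begin{notrems}
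\label{not:wreath}\ \\
(i) Let $p:E\to Q$ be a homomorphism. A \emph{lift} of a subgroup $H\subset Q$ is a
subgroup of~$E$ which $p$ maps isomorphically onto~$H$.\\
(ii) For finite groups $B$ and~$Q$, the wreath product $B\wr Q=B^Q\rtimes Q$ consists of
the pairs $(f,q)$ with $f:Q\to B$ and $q\in Q$. Its multiplication is
$$
(f,q)(f',q')=(f\cdot{}^q\!f',qq'),\mbox{\ \ where }{}^q\!f'(x)=f'(q\inv x).
$$
We view $B^Q$ and $Q$ as subgroups, and $Q$ also as a quotient.\\
(iii) Let $p:\Pi\to Q$ be an epimorphism, let $\psi:\ker p\to B$ be a homomorphism, and
choose $g_x\in p\inv(x)$ for each $x\in Q$. Then
\begin{equation}
\label{kk}
\Psi(g):=(f_g,p(g)),\qquad f_g(x):=\psi\bigl(g_x\inv\,g\,g_{p(g)\inv x}\bigr)
\end{equation}
defines a homomorphism $\Psi:\Pi\to B\wr Q$, which is injective if $\psi$ is. This is the
construction of Kaloujnine and Krasner.\\
(iv) Every lift of $H\subset Q$ to $B\wr Q$ has the form $\phi H\phi\inv$ with $\phi\in B^Q$.
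To see this, write the lift as $\{(f_h,h)\mid h\in H\}$, so that
$f_{hk}(x)=f_h(x)f_k(h\inv x)$. Let $y$ run through representatives of the cosets $Hy$,
and put $\phi(hy):=f_h(hy)$. Then $\phi(x)=f_h(x)\phi(h\inv x)$ for all $h\in H$
and $x\in Q$, which says that $(f_h,h)=\phi h\phi\inv$.
\end{notrems}

\begin{lemma}
\label{lem:split}\
Let $\G$ be a family in a finite group~$R$. Then there is an epimorphism
$\sigma:E\to R$ from a finite group such that a subgroup of~$R$ has a lift to~$E$ if and
only if it belongs to~$\G$.
\end{lemma}

\begin{proof}
Let $A$ be the free product of all members of~$\G$ and of one copy of $\Z$ for each
element of~$R$. Let $A\to R$ be the obvious epimorphism. The profinite completion
$\hat A$ is the free profinite product of the members of~$\G$ and of copies of the
torsion-free group~$\hat\Z$. By Theorem~\ref{thm:hr}, the image in~$R$ of any finite
subgroup of $\hat A$ belongs to~$\G$.

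Write $\hat A$ as the inverse limit of a sequence of finite quotients $A_k$ of~$A$ through
which $A\to R$ factors. The members of $\G$ lift to every~$A_k$. Let $J\notin\G$ be a
subgroup of~$R$. The sets of lifts of $J$ to the $A_k$ form an inverse system of finite
sets. If all of them were nonempty, then so would be their inverse limit, and $J$ would
lift to~$\hat A$, which is impossible. Hence $J$ does not lift to $A_k$ for any large~$k$.
As there are only finitely many~$J$, we can take $E=A_k$ with $k$ large.
\end{proof}

In the next proof we pass from relations between $Q$-sets to almost conjugate
subgroups by taking graphs of homomorphisms which are conjugate element by element.
This device is related to R.~Perlis's construction of almost conjugate complements in
split extensions~\cite{Pe}.

\begin{lemma}
\label{lem:almost}\
Let $\F_1,\ldots,\F_r$ be families in a finite group~$Q$ which have the same cyclic
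members. Then there are an epimorphism $p:E\to Q$ from a finite group and almost conjugate
subgroups $E_1,\ldots,E_r$ of~$E$ such that a subgroup $H\subset Q$ has a lift contained
in~$E_i$ if and only if $H\in\F_i$.
\end{lemma}

\begin{proof}
Let $\F_0$ be the family $\F_1\cup\ldots\cup\F_r$. Let $\F_i^+$ be the family obtained
from $\F_i$ by adding all cyclic subgroups of~$Q$. The hypothesis implies
\begin{equation}
\label{intersect}
\F_0\cap\F_i^+=\F_i\qquad(i=1,\ldots,r).
\end{equation}
By Theorem~\ref{thm:burnside} there are $Q$-sets $S_i$, $S_i'$ on which a subgroup has equal
marks precisely if it belongs to~$\F_i^+$. Let $\Omega_0$ be the disjoint union of
$S_1,\ldots,S_r$, and let $\Omega_i$ arise from $\Omega_0$ by replacing $S_i$ with~$S_i'$.
All these sets have the same cardinality, since the trivial group belongs to~$\F_i^+$.
Identifying them with one set~$\Omega$, we get homomorphisms
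$\rho_0,\ldots,\rho_r:Q\to\Sym(\Omega)$. Now apply the first part of
Theorem~\ref{thm:burnside} to a subgroup $H\subset Q$. Since $\F_i^+$ is closed under
taking subgroups, we obtain
\begin{equation}
\label{conj}
\rho_i|_H\mbox{ and }\rho_0|_H\mbox{ are conjugate in }\Sym(\Omega)
\iff H\in\F_i^+.
\end{equation}

Put $R:=Q\times\Sym(\Omega)$ and $D_i(H):=\{(h,\rho_i(h))\mid h\in H\}$. By~(\ref{conj}) for
cyclic~$H$, the element $(q,\rho_i(q))$ is conjugate to $(q,\rho_0(q))$ for every $q\in Q$.
Thus the groups $D_i(Q)$ are almost conjugate in~$R$.

Let $\G$ be the family of all conjugates in~$R$ of the groups $D_0(H)$ with $H\in\F_0$.
Take $\sigma:E\to R$ as in Lemma~\ref{lem:split}. Let $p$ be the composition of $\sigma$
with the projection to~$Q$, and put $E_i:=\sigma\inv(D_i(Q))$. These subgroups are almost
conjugate in~$E$.

A lift of $H$ contained in~$E_i$ is the same thing as a lift of $D_i(H)$ under~$\sigma$.
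So it exists if and only if $D_i(H)\in\G$. Each element of $R$ is the product of an element of
$\Sym(\Omega)$ and an element $(a,\rho_0(a))$, and the latter conjugates $D_0(K)$ to
$D_0(aKa\inv)$. Therefore $D_i(H)\in\G$ if and only if $H\in\F_0$ and $D_i(H)$ is conjugate to
$D_0(H)$ by an element of $\Sym(\Omega)$. By (\ref{conj}) and~(\ref{intersect}), this
means $H\in\F_i$.
\end{proof}

We can now prove the result on which both our hyperbolic and our flat realization
theorems rest.

\begin{theorem}
\label{thm:wreath}\
Let $\F_1,\ldots,\F_r$ be families in a finite group~$Q$ which have the same cyclic
members. Then there are a nontrivial symmetric group $B$ and subgroups $E_1,\ldots,E_r$ of
$W:=B\wr Q$ with the following property. Suppose that $W$ acts effectively and by isometries
on a compact connected manifold~$M$, and that $B^Q$ acts freely, so that $Q$ acts on
the manifold $M_0:=B^Q\backslash M$. Then:
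\begin{itemize}
\item[(i)] The orbifolds $\O_i:=E_i\backslash M$ are Sunada isospectral.
\item[(ii)] The isotropy groups of $\O_i$ are precisely the groups $H\in\F_i$ which fix some
point $x\in M_0$, with their actions on $T_xM_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $p:E\to Q$ and the $E_i$ from Lemma~\ref{lem:almost}, and let $B_0:=\ker p$.
Use~(\ref{kk}) to embed $E$ in $B_0\wr Q$, compatibly with the projections to~$Q$.
Choose a symmetric group~$B$ containing $B_0\times\Z_2$. Then $E\subset B_0\wr Q\subset W$.

(i) The $E_i$ are almost conjugate in~$E$, and therefore in~$W$.

(ii) Let $y\in M$ lie over $x\in M_0$. Since $B^Q$ acts simply transitively on the fiber
over~$x$, the stabilizer $W_y$ is a lift of the stabilizer~$Q_x$. The differential of
$M\to M_0$ identifies their actions on $T_yM$ and $T_xM_0$. The isotropy group of the
image of $y$ in $\O_i$ is $E_i\cap W_y$. It is a lift, contained in~$E_i$, of a
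subgroup of~$Q_x$, and this subgroup belongs to $\F_i$ by Lemma~\ref{lem:almost}.

Conversely, let $H\in\F_i$ fix~$x$. By \ref{not:wreath}(iv) we can choose $y$ over $x$ such
that $W_y$ is the subgroup $Q_x$ of $Q\subset W$. Again by \ref{not:wreath}(iv), now applied
in $B_0\wr Q$, there is $\phi\in B_0^Q$ with $\phi H\phi\inv\subset E_i$.
Let $\varepsilon\in\Z_2^Q$ be the indicator function of~$H$, and put
$w:=\phi\varepsilon\in B^Q$. For $k\in Q_x$, the first entry of $wkw\inv$ is a function with
values in $B_0\times\Z_2$. Its $\Z_2$-component is the sum of the indicator functions
of $H$ and~$kH$. If $k\notin H$ it follows that $wkw\inv\notin B_0\wr Q$, while for $k\in H$
we get $wkw\inv=\phi k\phi\inv\in E_i$. Thus
$$
E_i\cap W_{wy}=E_i\cap wQ_xw\inv=\phi H\phi\inv,
$$
and the image of $wy$ in $\O_i$ has isotropy group~$H$.
\end{proof}

\begin{remark}
The kernel in Lemma~\ref{lem:split} cannot in general be abelian. In an extension with abelian
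kernel, a subgroup lifts as soon as its Sylow subgroups do, by Gasch\"utz's theorem.
This already excludes the family of cyclic subgroups of the symmetric group on three letters.
\end{remark}

\section{Isospectral hyperbolic orbifolds in every dimension}
\label{sec:hyp}

\noindent
Let $n\ge2$. We identify the isometry group of hyperbolic space $\Hy^n$ with the subgroup
$O^+(n,1)$ of $O(n,1)$ which preserves the sheets of the hyperboloid. A finite
subgroup $H\subset O^+(n,1)$ fixes a point of~$\Hy^n$. Its action on the tangent space at this
point defines a conjugacy class of subgroups of $O(n)$, which we call the \emph{type}
of~$H$. The character of this action is $h\mapsto\tr(h)-1$, so the type does not
depend on the fixed point. For a cocompact lattice~$\Pi$, the family
$\F(\Pi\backslash\Hy^n)$ consists of the types of the finite subgroups of~$\Pi$.

Let $k\ne\Q$ be a totally real number field, regarded as a subfield of~$\R$. Let $q$ be a
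quadratic form over~$k$ of signature $(n,1)$ whose images under all other embeddings of~$k$ are
positive definite. A subgroup of $O^+(n,1)$ commensurable with the group of integral points of
$O(q)$ is a cocompact lattice~\cite{Bo}; such lattices are called \emph{standard arithmetic}.

We say that a cocompact lattice has the \emph{retraction property} if it has a subgroup
$N_0$ of finite index such that every convex cocompact subgroup of~$N_0$ is a retract of
some subgroup of finite index in~$N_0$. Recall that a finitely generated subgroup is convex
cocompact if and only if its orbit maps are quasi-isometric embeddings.

\begin{theorem}[\cite{BHW}, \cite{HW}, \cite{Sc}, \cite{Ag}]
\label{thm:retract}\
Standard arithmetic lattices have the retraction property. For $n=2$ and $n=3$, all cocompact
lattices have it.
\end{theorem}

We first show that any finitely many singularities occur in a single arithmetic orbifold.
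The local step is an argument of J.-P.~Serre and M.~Larsen; compare~\cite{La}.

\begin{lemma}
\label{lem:local}\
Let $K$ be a finite extension of~$\Q_p$, and let $q_0$ be a nondegenerate quadratic form over
$K$ in at least three variables. Let $G_1,\ldots,G_s$ be finite subgroups of $O(q_0,K)$. Then
there are a finite extension $L$ of~$K$ and elements $h_j\in\Spin(q_0,L)$ such that all the
groups $h_j\inv G_jh_j$ lie in one compact subgroup of $O(q_0,L)$.
\end{lemma}

\begin{proof}
After enlarging $K$ we may assume that $\Spin(q_0)$ has a split maximal torus~$T$.
We use the following facts on the Bruhat--Tits building $\X_L$ of $\Spin(q_0)$ over a
finite extension $L$ of~$K$; see \cite[Sections 1 and 2]{Ti}. The group $O(q_0,L)$ acts by
automorphisms on $\Spin(q_0)$, and thereby on the polysimplicial complex~$\X_L$. The
stabilizers are compact, and every finite subgroup has a fixed point. The translates under
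$\Spin(q_0,L)$ of the apartment $o+X_*(T)\otimes\R$ cover~$\X_L$. Here $o$ is a special vertex,
and all vertices of the apartment lie in $o+X_*(T)\otimes\Q$. If $\omega$ extends the
valuation of~$K$, then $\lambda(a)$ acts on the apartment as the translation by
$-\omega(a)\lambda$, for $\lambda\in X_*(T)$ and $a\in L^\times$. Finally, there is an
$O(q_0,K)$-equivariant embedding $\X_K\to\X_L$ which is the identity on the apartment.

Each $G_j$ fixes a point of $\X_K$, and hence also the barycenter $y_j$ of the facet containing
this point. We can write $y_j=g_j(o+\lambda_j)$ with $g_j\in\Spin(q_0,K)$ and
$\lambda_j\in X_*(T)\otimes\Q$. If the ramification index of $L$ is sufficiently divisible, then
$o+\lambda_j=t_jo$ with $t_j\in T(L)$ for all~$j$. With $h_j:=g_jt_j$, all the groups
$h_j\inv G_jh_j$ fix~$o$.
\end{proof}

\begin{proposition}
\label{prop:lattice}\
Let $G_1,\ldots,G_s$ be finite subgroups of $O(n)$. Then there is a standard arithmetic lattice
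in $O^+(n,1)$ which has a subgroup of type $G_j$ for every~$j$.
\end{proposition}

\begin{proof}
\textit{Totally real matrices:}
The representation of $G=G_j$ on $\R^n$ is isomorphic to a subrepresentation $V$ of
$\R[G]^n$, on which $G$ acts by permutation matrices. The symmetric matrices commuting with~$G$
form a vector space defined over~$\Q$ which contains the orthogonal projection onto~$V$.
Choose a rational matrix in this space close to the projection. The sum $V'$ of its eigenspaces
for eigenvalues greater than $1/2$ is $G$-invariant and close to~$V$, hence isomorphic to~$V$.
The eigenvalues of a rational symmetric matrix are totally real, so $V'$ has a basis with
totally real entries. Square roots of sums of squares of totally real numbers are
totally real, so this basis can be chosen orthonormal.

We may thus assume that all $G_j$ have entries in a totally real number field~$k_0$.
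Let $S$ be a finite nonempty set of primes such that these entries are integral at all
places not above~$S$. We let the $G_j$ act on the variables $x_0,\ldots,x_n$, fixing~$x_0$.
They preserve $q_0:=x_0^2+\ldots+x_n^2$.

\textit{The field:}
For $p\in S$, choose a finite Galois extension $L_p$ of $\Q_p$ over which the conclusion
of Lemma~\ref{lem:local} holds for $q_0$ and the~$G_j$, for every embedding of $k_0$ in
$\overline{\Q}_p$. Choose extensions $L_p'\supset L_p$ which all have the same degree $d\ge2$
over the respective~$\Q_p$. By weak approximation there is a monic polynomial of degree~$d$
over~$\Q$ which has $d$ real roots and which, for each $p\in S$, is $p$-adically as close as we
like to the minimal polynomial of a generator of~$L'_p$. By Krasner's lemma, each of its roots in
$\overline{\Q}_p$ then generates a conjugate of~$L'_p$. Adjoining a real root to $k_0$ gives a
totally real field $k\ne\Q$ such that $k_v\supset L_p$ for every place $v$ above any $p\in S$.

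\textit{The form:}
Again by weak approximation, there is a negative $\alpha\in k$ which is positive under all
other embeddings of~$k$ and is a square in $k_v$ for all $v$ above~$S$. Put
$q:=\alpha x_0^2+x_1^2+\ldots+x_n^2$. Then $G_j\subset O(q,k)$, and $G_j$ has type~$G_j$.
For $v$ above~$S$, a rescaling of $x_0$ over $k_v$ turns $q$ into~$q_0$ and commutes with
the~$G_j$. So there are $h_{j,v}\in\Spin(q,k_v)$ such that the groups
$h_{j,v}\inv G_jh_{j,v}$ lie in one compact subgroup of $O(q,k_v)$. This subgroup stabilizes a
lattice in $k_v^{n+1}$ and therefore lies in a compact open subgroup~$U_v$. For the
remaining finite places~$v$, let $U_v$ be the group of integral points in $O(q,k_v)$.
It contains all the~$G_j$.

\textit{The lattice:}
Since $q$ is indefinite at a real place and has at least three variables, $\Spin(q,k)$ is dense
in the group of finite adelic points of $\Spin(q)$, by strong approximation
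\cite[Theorem 7.12]{PR}. Hence there is $h_j\in\Spin(q,k)$ whose image in $O(q,k_v)$ lies in
$h_{j,v}U_v$ for $v$ above~$S$, and in $U_v$ for all other finite~$v$. The group
$h_j\inv G_jh_j$ has type $G_j$ and lies in
$$
\Pi:=\{g\in O(q,k)\cap O^+(n,1)\mid g\in U_v\mbox{ for all finite places }v\},
$$
which is a standard arithmetic lattice.
\end{proof}

The next proposition supplies the group actions required in Theorem~\ref{thm:wreath}. It is
essential that $Q$ does not depend on~$B$, because in that theorem $B$ depends on~$Q$.

\begin{proposition}
\label{prop:quotient}\
Let $\Pi\subset O^+(n,1)$ be a cocompact lattice with the retraction property. Then there are a
subgroup $\Pi'$ of finite index and an epimorphism $p:\Pi'\to Q$ onto a finite group such that:
\begin{itemize}
\item[(i)] Every finite subgroup of $\Pi$ is conjugate to a subgroup of~$\Pi'$.
\item[(ii)] Elements of finite order in $\Pi'$ with the same image in~$Q$ have the same trace.
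In particular, $\ker p$ is torsion-free.
\item[(iii)] For every finite group $B$ generated by two elements, $p$ is the composition of an
epimorphism $\Psi:\Pi'\to B\wr Q$ with the projection to~$Q$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Separating traces:}
The group $\Pi$ is finitely generated and has finitely many conjugacy classes of finite subgroups.
So there is a finitely generated subring of $\R$ which contains all matrix entries of~$\Pi$ and the
inverses of all nonzero differences of traces of elements of finite order. Its quotient by a
maximal ideal is a finite field. Let $N\subset N_0$ be a normal subgroup of finite index in $\Pi$
which reduces to the identity over this field. Then elements of finite order which are congruent
modulo~$N$ have the same trace. As the identity is the only element of finite order with trace
$n+1$, the group $N$ is torsion-free.

\textit{A free product:}
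Let $K_1,\ldots,K_s$ represent the conjugacy classes of nontrivial finite subgroups of~$\Pi$.
Choose closed half-spaces $D_1,\ldots,D_s$, $D_1^\pm$, $D_2^\pm$ and a point $o\in\Hy^n$
whose mutual distances are all at least some $\delta>0$. The pairs of fixed points of loxodromic
elements of~$N$ are dense among all pairs of points at infinity. So for any two half-spaces $D$, $D'$
there is $h\in N$ with $h(\Hy^n\setminus D)\subset D'$. In particular, there are $f_1,f_2\in N$ with
$f_i(\Hy^n\setminus D_i^-)\subset D_i^+$.

A small half-space $D$ around a point at infinity with trivial stabilizer in~$K_j$ is disjoint from
its other $K_j$-translates. Choose $h\in N$ with $h(\Hy^n\setminus D)\subset D_j$, and replace $K_j$ by
$hK_jh\inv$. Then each nontrivial element of $K_j$ maps $\Hy^n\setminus D_j$ into~$D_j$.

Call the nontrivial elements of the $K_j$ and the elements $f_i^{\pm1}$ letters. To each
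letter $a$ there belong half-spaces $D^\pm(a)$ from our list with
$a(\Hy^n\setminus D^-(a))\subset D^+(a)$. If $a_1\cdots a_m$ is a reduced word, then
$D^-(a_l)\ne D^+(a_{l+1})$ for all $l<m$. Therefore each of the half-spaces
$X_l:=a_1\cdots a_{l-1}D^+(a_l)$ with $l<m$ contains the open $\delta$-neighborhood
of~$X_{l+1}$. Moreover, $a_1\cdots a_mo\in X_m$ and $d(o,X_1)\ge\delta$. It follows that
$d(o,a_1\cdots a_mo)\ge m\delta$. Thus the letters generate the free product
$$
A=K_1*\cdots*K_s*\langle f_1\rangle*\langle f_2\rangle,
$$
and $A$ is convex cocompact.

\textit{The subgroup $\Pi'$:}
The group $A_0:=A\cap N$ is normal and of finite index in~$A$, so it is convex cocompact too.
Hence some subgroup of finite index in~$N$ retracts onto~$A_0$. Let $\Lambda$ be the intersection of
the finitely many conjugates of this subgroup by elements of~$A$. Then $\Lambda$ has finite index in~$N$,
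is normalized by~$A$, contains~$A_0$, and admits a retraction $\varrho:\Lambda\to A_0$.
Put $\Pi':=\Lambda A$ and $Q:=\Pi'/\Lambda\cong A/A_0$, and let $p$ be the quotient map.
Then (i) and (ii) hold.

\textit{The wreath product:}
Let $b_1,b_2$ generate~$B$. Let $\delta_i\in B^Q$ be the function with value $b_i$ at $1\in Q$ and
trivial value elsewhere. Define $\beta:A\to B\wr Q$ to be $p$ on each~$K_j$, and put
$\beta(f_i):=\delta_i$. Its composition with the projection to $Q$ is~$p$, so
$\beta(A_0)\subset B^Q$. We obtain a homomorphism
$$
\psi:\Lambda\to B,\qquad\psi(\lambda):=\beta(\varrho(\lambda))(1).
$$
Choose $g_x\in A\cap p\inv(x)$ with $g_1=1$, and define $\Psi:\Pi'\to B\wr Q$ by~(\ref{kk}).
The element $g_x\inv f_ig_x$ lies in~$A_0$, and its image under $\beta$ is a function
supported at~$x\inv$. So $\psi(g_x\inv f_ig_x)$ equals $b_i$ for $x=1$ and is trivial otherwise;
that is, $\Psi(f_i)=\delta_i$. Hence the image of $\Psi$ contains the factor of $B^Q$ at~$1$.
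Since the image also projects onto~$Q$, it contains all factors, and $\Psi$ is surjective.
\end{proof}

\begin{theorem}
\label{thm:covers}\
Let $\Pi\subset O^+(n,1)$ be a cocompact lattice with the retraction property, and put
$\B:=\Pi\backslash\Hy^n$. Let $\F_1,\ldots,\F_r\subset\F(\B)$ be families in $O(n)$ with the same
union. Then $\B$ has Sunada isospectral finite covers $\O_1,\ldots,\O_r$ such that the isotropy
groups of $\O_i$ are precisely the members of~$\F_i$.
\end{theorem}

\begin{proof}
Take $p:\Pi'\to Q$ from Proposition~\ref{prop:quotient}. It is injective on finite subgroups.
If two finite subgroups of $\Pi'$ have the same image, then the resulting isomorphism between
them preserves traces, by (ii) of that proposition, so they have the same type. Let
$$
\bar\F_i:=\{p(H)\mid H\subset\Pi'\mbox{ is a finite subgroup whose type is in }\F_i\}.
$$
These are families in~$Q$ with the same cyclic members. A finite subgroup $H\subset\Pi'$ satisfies
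$p(H)\in\bar\F_i$ if and only if its type is in~$\F_i$.

Apply Theorem~\ref{thm:wreath} to the~$\bar\F_i$. The symmetric group $B$ is generated by two
elements, so there is an epimorphism $\Psi:\Pi'\to W=B\wr Q$ as in
Proposition~\ref{prop:quotient}(iii). The group $W$ acts effectively on the compact hyperbolic
manifold $M:=\ker\Psi\backslash\Hy^n$. Its subgroup $B^Q=\ker p/\ker\Psi$ acts freely, because
$\ker p$ is torsion-free. We get Sunada isospectral covers
$$
\O_i=E_i\backslash M=\Psi\inv(E_i)\backslash\Hy^n
$$
of~$\B$. The subgroups of $Q$ with a fixed point in $M_0=\ker p\backslash\Hy^n$ are the groups $p(H)$
with $H\subset\Pi'$ finite, and the tangent action of $p(H)$ at such a point is the type of~$H$.
By Theorem~\ref{thm:wreath}(ii), the isotropy groups of $\O_i$ are therefore those members of
$\F_i$ which are types of subgroups of~$\Pi'$. By Proposition~\ref{prop:quotient}(i), these are all
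members of~$\F_i$.
\end{proof}

We arrive at our main result.

\begin{theorem}
\label{thm:main}\
Let $n\ge2$, and let $\F_1,\ldots,\F_r$ be families in $O(n)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] The set $\bigcup_{H\in\F_i}H\subset O(n)$ is independent of~$i$.
\item[(ii)] There are mutually strongly isospectral compact connected Riemannian $n$-orbifolds
$\O_1,\ldots,\O_r$ with $\F(\O_i)=\F_i$.
\item[(iii)] There are Sunada isospectral compact connected arithmetic hyperbolic $n$-orbifolds
$\O_1,\ldots,\O_r$ such that the isotropy groups of $\O_i$ are precisely the members of~$\F_i$.
\end{itemize}
If all groups lie in $\SO(n)$, then the orbifolds in {\rm(iii)} can be chosen orientable.
\end{theorem}

\begin{proof}
Statement (iii) implies (ii) by Theorem~\ref{thm:sunada}, and (ii) implies (i) by
Theorem~\ref{thm:nec}. Assume~(i). Proposition~\ref{prop:lattice} gives a standard arithmetic
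lattice~$\Pi$ such that $\F(\Pi\backslash\Hy^n)$ contains all the~$\F_i$. If all groups lie in $\SO(n)$,
we replace $\Pi$ by its orientation preserving subgroup. Now (iii) follows from
Theorems \ref{thm:retract} and~\ref{thm:covers}.
\end{proof}

\begin{example}
\label{ex:cyclic}\
Let $G\subset O(n)$ be any finite group. Let $\F_1$ consist of the conjugates of all subgroups
of~$G$, and $\F_2$ of the conjugates of its cyclic subgroups. We obtain a hyperbolic $n$-orbifold with
a singularity $G\backslash\R^n$ which is strongly isospectral to one with only cyclic isotropy groups.
So no natural spectrum reveals whether the isotropy groups are cyclic, abelian, or solvable.
For the icosahedral group $G\subset\SO(3)$, the singular set of $\O_1$ is a graph with
vertices of isotropy order~$60$, whereas that of $\O_2$ is a disjoint union of circles with isotropy
orders $2$, $3$, and~$5$.
\end{example}

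\begin{example}
\label{ex:sharp}\
For a prime~$p$, let $G\cong\Z_p^{\lfloor n/2\rfloor}$ be the $p$-torsion subgroup of a maximal torus
of $\SO(n)$. The previous example then yields $m(\O_1)=p^{\lfloor n/2\rfloor}$ and $m(\O_2)=p$.
Hence the exponent in Corollary~\ref{cor:jordan} is optimal in every dimension, even among orientable
hyperbolic orbifolds.
\end{example}

\section{Isospectral flat and spherical orbifolds}
\label{sec:flat}

\noindent
The linear parts of the isotropy elements of a compact flat orbifold preserve a lattice. Thus not
every subgroup of $O(n)$ can occur, and Theorem~\ref{thm:main} has no literal flat counterpart. For abstract
groups, however, there is no such restriction. We use the fact, going back to
L.~Auslander and M.~Kuranishi~\cite{AK}, that every nontrivial finite group $B$ acts freely and
isometrically on a flat torus. To construct one, choose for each $b\in B\setminus\{1\}$ a faithful
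character $\chi_b$ of $\langle b\rangle$, and consider the flat torus
$$
Y_b:=\{f:B\to S^1\mid f(cx)=\chi_b(c)f(x)\mbox{ for all }c\in\langle b\rangle,\ x\in B\}
$$
with the action $(af)(x)=f(xa)$. Since $(bf)(1)=\chi_b(b)f(1)$, the element $b$ has no fixed point
in~$Y_b$. So $B$ acts freely on the product of the~$Y_b$.

\begin{theorem}
\label{thm:flat}\
Let $\F_1,\ldots,\F_r$ be families in a finite group~$Q$ which have the same cyclic members. Then there
are Sunada isospectral compact flat orbifolds $\O_1,\ldots,\O_r$ such that the isotropy groups of
$\O_i$ are, up to isomorphism, precisely the members of~$\F_i$.
\end{theorem}

\begin{proof}
Take $B$ from Theorem~\ref{thm:wreath}, and let $Y$ be a flat torus with a free isometric
$B$-action. The group $B\wr Q$ acts effectively on the flat torus $M:=Y^Q$ by
$((f,q)y)(x)=f(x)\,y(q\inv x)$, and $B^Q$ acts freely. The whole group $Q$ fixes the diagonal points of
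$M_0=(B\backslash Y)^Q$. So the statement follows from Theorem~\ref{thm:wreath}.
\end{proof}

We call $G$ the \emph{largest isotropy group} of $\O$ if $G$ is isomorphic to an isotropy group of~$\O$
and every isotropy group of $\O$ is isomorphic to a subgroup of~$G$.

\begin{corollary}
\label{cor:abstract}\
Finite groups $G_1,\ldots,G_r$ are the largest isotropy groups of mutually strongly isospectral
orbifolds if and only if they have the same set of element orders. In this case the orbifolds can be chosen
Sunada isospectral and flat, or Sunada isospectral and hyperbolic.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:nec}. Suppose that it holds. Let
$Q:=G_1\times\ldots\times G_r$, and let $\F_i$ consist of the subgroups of $Q$ which are isomorphic to a
subgroup of~$G_i$. These families have the same cyclic members, so Theorem~\ref{thm:flat} gives flat
orbifolds. For hyperbolic ones, let $n\ge2$ be a common multiple of the orders of the~$G_i$, and embed
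each $G_i$ in $O(n)$ by a multiple of its regular representation. An element of order~$d$ becomes a
permutation matrix with $n/d$ cycles of length~$d$. So the families generated by the $G_i$ have the same
union, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
\label{rem:flatq}\
Taking $G_i=\Z_2^i$, we obtain arbitrarily many flat orbifolds with pairwise different maximal isotropy
orders which are isospectral on $k$-forms for all~$k$. Whether there is such a pair was asked in
\cite[Section 3]{RSW}.
\end{remark}

It is also asked there whether flat orbifolds which are isospectral on $k$-forms for all~$k$ must be
Sunada isospectral. For lens spaces the corresponding statement was disproved in~\cite{LMR}. The following
example disproves it for flat orbifolds. It shows at the same time that the spectra on forms do not suffice in
Theorem~\ref{thm:nec}.

We recall the relevant formula from~\cite{MR}. Let $T=\R^d/\Lambda$ be a flat torus, let $\gamma\in O(d)$
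preserve~$\Lambda$, and let $\Delta_k$ be the Laplacian on $k$-forms. Then
\begin{equation}
\label{twisted}
Z_T(\gamma):=\sum_{k=0}^d y^k\tr\bigl(\gamma^*e^{-t\Delta_k}\bigr)
=\det(1+y\gamma)\sum_{v\in\Lambda^*,\ \gamma v=v}e^{-4\pi^2t\|v\|^2}.
\end{equation}
This expression is multiplicative for products of tori. Its average over a finite group of such~$\gamma$ is
the generating polynomial of the heat traces on $k$-forms of the quotient orbifold.

\begin{example}
\label{ex:hodge}\
Let $Q:=\Z_6\times\Z_6$ act on a hexagonal $2$-torus~$T_0$, the element $(a,b)$ acting as the rotation
by $a\pi/3$. Consider the sets
\begin{align*}
U_1&:=\{(a,b)\mid a=\pm2,\ b\mbox{ odd}\},\\
U_2&:=\{(3,\pm1),\,(3,\pm2),\,(\pm1,0)\}.
\end{align*}
Each of them consists of six elements of order six and is closed under inversion. So it is the set of all
generators of three cyclic subgroups. By Theorem~\ref{thm:burnside}, there are an integer $c\ge4$ and, for
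$i=1,2$, a formal difference of $Q$-sets whose mark is $c$ at these three subgroups and zero at all others.

Let $S$ be the disjoint union of a large number of copies of $\coprod_{H\subset Q}Q/H$. Adding the two
formal differences to~$S$, we obtain genuine $Q$-sets $S_1$, $S_2$, each containing a free orbit.
The automorphism group of $Q$ is transitive on the elements of any given order and preserves the isomorphism
class of~$S$. So the number of fixed points of $q\in Q$ on $S$ is a number $s_d$ depending only on the
order $d$ of~$q$. On $S_i$, the element $q$ has $s_6+c$ fixed points if $q\in U_i$, and $s_d$ otherwise.
Let $Q$ act on $T_i:=(\R/\Z)^{S_i}$ by permuting the coordinates, and put
$$
\O_i:=Q\backslash(T_0\times T_i)\qquad(i=1,2).
$$

\textit{Isospectrality:}
The function $Z_{T_i}(q)$ depends only on the cycle type of $q$ on~$S_i$, and hence only on the numbers of
fixed points of the powers of~$q$. So there are functions $Z_1,Z_2,Z_3,Z_6,Z'$, independent of~$i$, such that
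$Z_{T_i}(q)=Z'$ for $q\in U_i$ and $Z_{T_i}(q)=Z_{\operatorname{ord}q}$ for $q\notin U_i$. Therefore
$$
\sum_{q\in Q}Z_{T_0}(q)Z_{T_i}(q)
=\sum_{q\in Q}Z_{T_0}(q)Z_{\operatorname{ord}q}+(Z'-Z_6)\sum_{q\in U_i}Z_{T_0}(q).
$$
For $a\ne0$, formula~(\ref{twisted}) gives $Z_{T_0}(a,b)=1+2\cos(a\pi/3)\,y+y^2$. The last sum above equals
$6(1-y+y^2)$ for $i=1$, and
$$
4(1-2y+y^2)+2(1+y+y^2)=6(1-y+y^2)
$$
for $i=2$. Thus $\O_1$ and $\O_2$ are isospectral on $k$-forms for all~$k$.

\textit{Isotropy elements:}
The group $Q$ acts faithfully and linearly and fixes the origin. So the isotropy elements of $\O_i$ are the
conjugates of the linear maps by which $Q$ acts. For $\O_1$, the elements of $U_1$ give isotropy elements of
order six with trace $s_6+c-1$. For $\O_2$, an isotropy element of order six has trace $s_6+c-2$ or
$s_6+c+1$ if it comes from~$U_2$, and trace at most $s_6+2<s_6+c-1$ otherwise. By Theorem~\ref{thm:nec},
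the two orbifolds are not strongly isospectral. In particular, they are not Sunada isospectral.
\end{example}

Finally, we turn to the question in \cite[Section 2]{RSW} whether almost conjugate subgroups of a special
orthogonal group can produce spherical orbifolds with different maximal isotropy orders. Our example varies the
idea from~\cite{SSW} of using regular representations of groups with the same numbers of elements of each
order; we use a twisted regular representation instead.

\begin{example}
\label{ex:sphere}\
Let $m\ge1$ and $V:=\Z_2^{2m}$. For $j=0,\ldots,m$ consider the bilinear form
$\beta_j(v,w):=\sum_{l=1}^jv_{2l-1}w_{2l}$ on~$V$. For $z\in\{\pm1,\pm i\}$ and $v\in V$, define a unitary map
of the space $\C^V$, with standard basis $(e_w)_{w\in V}$, by
$$
\gamma_j(z,v)\,e_w:=z\,(-1)^{\beta_j(v,w)}e_{v+w}.
$$
We have $\gamma_j(z,v)\gamma_j(z',v')=\gamma_j\bigl(zz'(-1)^{\beta_j(v,v')},v+v'\bigr)$. So these maps form a
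group $\Gamma_j\subset U(4^m)\subset\SO(2\cdot4^m)$ of order $4^{m+1}$. Let $\O_j$ be the quotient of the
unit sphere of $\C^V$ by~$\Gamma_j$.

\textit{Isospectrality:}
The elements with $v=0$ are the four scalars~$z$. For $v\ne0$, the map $\gamma_j(z,v)$ has complex trace zero. Its
square is the identity for two values of~$z$ and minus the identity for the other two. Its eigenvalues are
accordingly $\pm1$ or $\pm i$, with equal multiplicities. None of this depends on~$j$. Hence
$\Gamma_0,\ldots,\Gamma_m$ are almost conjugate in $U(4^m)$, and the $\O_j$ are Sunada isospectral.

\textit{Isotropy groups:}
A subgroup $H\subset\Gamma_j$ which fixes a unit vector contains no nontrivial scalar. Conversely, if $H$
contains no nontrivial scalar, then its fixed space has complex dimension $4^m/\#H>0$, by the above traces.
Such an $H$ embeds in~$V$ and is therefore abelian. So its image is isotropic for the alternating form
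$\beta_j(v,w)+\beta_j(w,v)$, which has rank~$2j$. It follows that $\#H\le2^{2m-j}$. Equality holds for
$$
H=\{\gamma_j(1,v)\mid v_1=v_3=\ldots=v_{2j-1}=0\}.
$$
Thus $m(\O_j)=2^{2m-j}$, and the $m+1$ orbifolds have pairwise different maximal isotropy orders.
For $m=1$ we get two quotients of $S^7$, by groups of order sixteen, with maximal isotropy orders four and two.
\end{example}

\begin{remark}
We do not know a classification for spherical orbifolds comparable to Theorem~\ref{thm:main} or
Corollary~\ref{cor:abstract}. Theorem~\ref{thm:wreath} does not apply to them, since it requires a free action
of~$B^Q$. Moreover, the proof of Lemma~\ref{lem:split} uses a compactness argument, so we obtain no bounds for the
volumes of the orbifolds in Theorem~\ref{thm:main} or for the dimensions in Theorem~\ref{thm:flat}.
\end{remark}

\begin{thebibliography}{BHW}

\bibitem[Ag]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves, and
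J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[AK]{AK} L.~Auslander and M.~Kuranishi, \emph{On the holonomy group of locally Euclidean spaces},
Ann. of Math. \textbf{65} (1957), 411--415.

\bibitem[Be]{Be} P.~B\'erard, \emph{Transplantation et isospectralit\'e I}, Math. Ann. \textbf{292} (1992),
547--559.

\bibitem[BHW]{BHW} N.~Bergeron, F.~Haglund, and D.T.~Wise, \emph{Hyperplane sections in arithmetic hyperbolic
manifolds}, J. London Math. Soc. \textbf{83} (2011), 431--448.

\bibitem[Bo]{Bo} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963),
111--122.

\bibitem[DG]{DG} D.~DeTurck and C.S.~Gordon, \emph{Isospectral deformations II: Trace formulas, metrics, and
potentials}, Comm. Pure Appl. Math. \textbf{42} (1989), 1067--1095.

\bibitem[tD]{tD} T.~tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math.
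\textbf{766}, Springer, 1979.

\bibitem[Do]{Do} H.~Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. \textbf{224}
(1976), 161--170.

\bibitem[DR]{DR} P.G.~Doyle and J.P.~Rossetti, \emph{Laplace-isospectral hyperbolic 2-orbifolds are
representation-equivalent}, arXiv:1103.4372.

\bibitem[DS]{DS} E.B.~Dryden and A.~Strohmaier, \emph{Huber's theorem for hyperbolic orbisurfaces}, Canad. Math.
Bull. \textbf{52} (2009), 66--71.

\bibitem[GG]{GG} K.~Gittins, C.~Gordon, M.~Khalile, I.~Membrillo Solis, M.~Sandoval, and E.~Stanhope,
\emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 1}, arXiv:2106.07882.

\bibitem[HW]{HW} F.~Haglund and D.T.~Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008),
1551--1620.

\bibitem[HR]{HR} W.~Herfort and L.~Ribes, \emph{Torsion elements and centralizers in free products of profinite
groups}, J. Reine Angew. Math. \textbf{358} (1985), 155--161.

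\bibitem[La]{La} M.~Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. \textbf{80}
(1995), 601--630.

\bibitem[LMR]{LMR} E.A.~Lauret, R.J.~Miatello, and J.P.~Rossetti, \emph{Spectra of lens spaces from 1-norm spectra
of congruence lattices}, Int. Math. Res. Not. (2016), 1054--1089.

\bibitem[MR]{MR} R.J.~Miatello and J.P.~Rossetti, \emph{Flat manifolds isospectral on $p$-forms}, J. Geom. Anal.
\textbf{11} (2001), 649--667.

\bibitem[Pa]{Pa} O.~Parzanchevski, \emph{On $G$-sets and isospectrality}, Ann. Inst. Fourier \textbf{63} (2013),
2307--2329.

\bibitem[Pe]{Pe} R.~Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977),
342--360.

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Ri]{Ri} L.~Ribes, \emph{Profinite graphs and groups}, Springer, 2017.

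\bibitem[RS]{RS} S.~Richardson and E.~Stanhope, \emph{You can hear the local orientability of an orbifold},
arXiv:1910.03224.

\bibitem[RSW]{RSW} J.P.~Rossetti, D.~Schueth, and M.~Weilandt, \emph{Isospectral orbifolds with different maximal
isotropy orders}, Ann. Global Anal. Geom. \textbf{34} (2008), 351--366.

\bibitem[Sc]{Sc} P.~Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc.
\textbf{17} (1978), 555--565; correction, ibid. \textbf{32} (1985), 217--220.

\bibitem[SSW]{SSW} N.~Shams, E.~Stanhope, and D.L.~Webb, \emph{One cannot hear orbifold isotropy type}, Arch. Math.
\textbf{87} (2006), 375--384.

\bibitem[St]{St} E.~Stanhope, \emph{Spectral bounds on orbifold isotropy}, Ann. Global Anal. Geom. \textbf{27}
(2005), 355--375.

\bibitem[SU]{SU} E.~Stanhope and A.~Uribe, \emph{The spectral function of a Riemannian orbifold}, Ann. Global Anal.
Geom. \textbf{40} (2011), 47--65.

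\bibitem[Su]{Su} T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. \textbf{121}
(1985), 169--186.

\bibitem[Th]{Th} W.P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes,
Chapter 13.

\bibitem[Ti]{Ti} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1,
Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
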